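\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\pair}[1]{\langle #1 \rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform linear progress in the complex of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a random walk on the mapping class group makes linear progress in the complex of curves at rate at least $c\e$. Here $c>0$ depends only on the surface, and $\e$ is the least probability with which a step avoids an elementary subgroup. The same bound holds for translation length. Both bounds fail with probability at most $2e^{-c\e n}$, need no moment condition, and extend to independent steps with different distributions. The dependence on $\e$ is optimal, and the first $1/\e$ steps determine the drift up to a factor depending only on the surface.

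Subject code: 57K20, 20F67, 60B15.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the mapping class group of a connected orientable surface $\Sigma$ of finite type, other than a sphere with at most three punctures. We write $d$ for distance in the complex of curves, and $\tau(g)=\lim \frac1n d(x,g^nx)$ for translation length, which is positive exactly when $g$ is pseudo-Anosov. A subgroup of $G$ is \emph{non-elementary} if it contains two pseudo-Anosov elements with disjoint fixed points in $\mathcal{PMF}$, and is \emph{elementary} otherwise. A probability distribution $\mu$ on $G$ is non-elementary if its support generates a non-elementary subgroup. The associated random walk is $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$, and we write $\mu_n$ for the law of $w_n$. The \emph{drift} $\ell(\mu)$ is the almost sure limit of $\frac1n d(x,w_nx)$.

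Maher \cite{maher} showed that $\ell(\mu)>0$ for non-elementary $\mu$ which have finite first moment and bounded support in the complex of curves. Maher and Tiozzo \cite{mt} removed these two assumptions. Exponential bounds on the probability of slow progress were obtained under tail conditions in \cite{maher2,sunderland,bmss}, and then for all non-elementary $\mu$ by Gou\"ezel \cite{gouezel}. Choi \cite{choi} proved the corresponding bound for translation length. In these results the constants depend on $\mu$.

Fujiwara and Tanaka \cite{ft} recently obtained bounds which hold for families of measures. For a finite set $U\subset G$, let
\[ L(U)=\min_x\max_{u\in U}d(x,ux), \]
where $x$ ranges over curves. They show \cite[Theorem 1.6]{ft} that if $\Sigma$ is closed of genus at least two, and $\mu$ is non-elementary and uniform on a symmetric set $U$, then $\ell(\mu)\ge\kappa L(U)$, where $\kappa>0$ depends on $\Sigma$ and on $|U|$. Their more general Theorem 1.4 has a constant which depends on a lower bound for the masses of individual group elements.

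In this paper we show that the only feature of $\mu$ needed for a lower bound is its concentration on elementary subgroups, and we determine the order of magnitude of the drift for every non-elementary $\mu$. Set
\[ \e(\mu)=1-\sup_{H\text{ elementary}}\mu(H),
\qquad D(\mu)=\inf_x\sum_{g\in G}\mu(g)\,d(x,gx). \]
Then $\e(\mu)>0$ if and only if $\mu$ is non-elementary.

\begin{theorem}\label{theorem:main}
There is a constant $c>0$, depending only on $\Sigma$, such that the following hold for every non-elementary probability distribution $\mu$ on $G$, with $\e=\e(\mu)$.
\begin{enumerate}
\item For all $n$ and all curves $x$ and $y$,
\[ \P\big(d(x,w_ny)\le c\e n\big)\le 2e^{-c\e n}
\quad\text{and}\quad
\P\big(\tau(w_n)\le c\e n\big)\le 2e^{-c\e n}. \]
In particular, $\ell(\mu)\ge c\e$.
\item For every $n\ge1/\e$,
\[ c\,\frac{D(\mu_n)}{n}\le\ell(\mu)\le\frac{D(\mu_n)}{n}. \]
\end{enumerate}
\end{theorem}

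\begin{corollary}\label{cor:main}
There is a constant $c>0$, depending only on $\Sigma$, such that the following hold for every non-elementary $\mu$.
\begin{enumerate}
\item $c\,\e(\mu)D(\mu)\le\ell(\mu)\le D(\mu)$.
\item If a finite set $U$ generates a non-elementary subgroup, and $\mu(u)\ge p$ for all $u\in U$, then $\ell(\mu)\ge cpL(U)$. In particular, the uniform distribution on $U$ has drift at least $cL(U)/|U|$.
\end{enumerate}
\end{corollary}

For example, among all measures which give each elementary subgroup mass at most one half, the drift is bounded away from zero and is comparable to $D(\mu)$, however diffuse the measure and however heavy its tails.

Theorem \ref{theorem:main} comes from a result in which the steps need not have the same distribution. In that setting we have to replace subgroups by cosets, so let
\[ \beta(\mu)=1-\sup\{\mu(gH)\mid g\in G,\ H\text{ elementary}\}. \]

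\begin{theorem}\label{theorem:independent}
There is a constant $c>0$, depending only on $\Sigma$, with the following property. Let $w=g_1\cdots g_n$ be a product of independent random elements of $G$ with arbitrary laws $\nu_1,\dots,\nu_n$, and let $E=\sum\beta(\nu_i)$. Then for all curves $x$ and $y$,
\[ \P\big(d(x,wy)\le cE\big)\le2e^{-cE}
\quad\text{and}\quad
\P\big(\tau(w)\le cE\big)\le2e^{-cE}. \]
In particular, $w$ is pseudo-Anosov with probability at least $1-2e^{-cE}$.
\end{theorem}

This statement is modelled on the anti-concentration theorem of Becker and Breuillard \cite[Theorem 1.3]{bb} for subvarieties of semisimple algebraic groups, and $\beta$ is the analogue of their parameter. For matrix products, Gorodetski and Kleptsyn \cite{gk} prove a non-stationary Furstenberg theorem for laws drawn from a compact family.

Examples in Section \ref{section:examples} show that the rate and the exponent in part 1 of Theorem \ref{theorem:main}, the time $1/\e$ in part 2, and the factor $1/|U|$ in Corollary \ref{cor:main} all have the best possible order. They also show that $c$ cannot be independent of $\Sigma$. We do not determine how it depends on $\Sigma$.

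To explain the method, suppose first that the complex of curves were a tree. The kernel $e^{-sd(x,y)}$ would then be positive definite, as in Haagerup \cite{haagerup}, and $\E e^{-sd(x,wy)}$ would be a matrix coefficient of a product of averaging operators on a Hilbert space. A spectral gap of order $\beta(\nu_i)$ for each factor would give the bound on distance. In a $\delta$-hyperbolic space we show that this kernel still satisfies the Cauchy--Schwarz inequality on positive measures, up to a factor $e^{2s\delta}$. This is enough to show that a random step contracts the energy of every measure on the set of curves, provided the step spreads each curve over a distance much larger than $\delta$. Contraction of a different energy is used by Gorodetski, Kleptsyn and Monakov \cite{gkm} to prove regularity of stationary measures.

It remains to show that a long product is unlikely to send a curve into any given ball of fixed radius. The short pseudo-Anosov words of Mangahas \cite{mangahas} give a uniform spectral gap, which controls the probability of hitting a single curve. Balls are infinite, however, and the short words themselves need not occur in a product whose steps have different laws. We instead use induction on the radius. If one curve is close to many independent copies of a random curve, then either two of the geodesics to these copies begin with the same edge, which reduces the radius, or three of the copies determine a subsurface which the first curve has to miss. This argument was suggested by the model-theoretic stability of the curve graph \cite{bcg,dkn}, though it uses no model theory.

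Section \ref{section:preliminaries} collects the results we quote. Section \ref{section:elementary} establishes the spectral gap, and Section \ref{section:balls} treats balls of fixed radius. The two halves of Theorem \ref{theorem:independent} are proved in Sections \ref{section:decay} and \ref{section:translation}. In Section \ref{section:linear} we deduce Theorem \ref{theorem:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{section:preliminaries}

We call a quantity \emph{bounded} if it is at most a constant depending only on $\Sigma$. We treat the torus as a once-punctured torus, which has the same mapping class group and the same curves. If $\Sigma$ has genus $g$ and $p$ punctures, its complexity is $\xi=3g+p-3$, and $\Sigma$ is \emph{sporadic} if $\xi=1$. Let $\C$ be the one-skeleton of the complex of curves, which is the Farey graph in the sporadic cases. A \emph{curve} is a vertex of $\C$, and $i(x,y)$ denotes geometric intersection number. In all cases $i(x,y)=0$ implies $d(x,y)\le1$.

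The graph $\C$ is Gromov hyperbolic \cite{mm1}. Write
\[ (x\cdot y)_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big). \]
We fix $\delta\ge1$ such that triangles are $\delta$-slim, geodesics $[o,x]$ and $[o,y]$ stay $\delta$-close for time $(x\cdot y)_o$, and
\begin{equation}\label{eq:hyp}
(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta .
\end{equation}
If $p$ and $q$ have nearest points $p'$ and $q'$ on a geodesic, and $d(p',q')>14\delta$, then by \cite[Proposition 3.4]{maher},
\begin{equation}\label{eq:double}
d(p,q)\ge d(p,p')+d(p',q')+d(q',q)-24\delta .
\end{equation}

We use the following standard facts about subgroups, see \cite{blm,ivanov}. Two pseudo-Anosov elements either have the same pair of fixed points, or have disjoint pairs, in which case they are \emph{independent}. The stabilizer $E(f)$ of the pair of fixed points of $f$ is virtually cyclic, and a subgroup containing $f$ is elementary if and only if it lies in $E(f)$. An infinite subgroup with no pseudo-Anosov element preserves a multicurve. If $f$ has infinite order and is not pseudo-Anosov, then it has a canonical reduction curve, which has zero intersection number with every $f$-invariant multicurve. Finally, $G$ is virtually torsion-free, so finite subgroups have bounded order, and infinite subgroups have elements of infinite order.

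There is a constant $\tau_0>0$ such that $\tau(f)\ge\tau_0$ for every pseudo-Anosov $f$ \cite{mm1}. Each such $f$ has a \emph{quasi-axis}, a bi-infinite geodesic $\alpha$ such that every $f^n\alpha$ lies within $2\delta$ of $\alpha$, see \cite{bowditch,fujiwara}. We parametrize $\alpha$ by arc length so that $d(f\alpha(t),\alpha(t+\tau(f)))$ is at most an absolute multiple of $\delta$ for all $t$. The \emph{$T$-length} of an element is its length as a word in $T\cup T^{-1}$.

\begin{theorem}[{Mangahas \cite[Theorem 1.1]{mangahas}}]\label{theorem:short}
If the group generated by $T\subset G$ contains a pseudo-Anosov element, then it contains one of bounded $T$-length.
\end{theorem}

This is stated in \cite{mangahas} for finite sets which do not permute the punctures. The general case follows by passing to a finite subset, and then to Schreier generators for a subgroup of bounded index.

\begin{theorem}[{Breuillard--Fujiwara \cite[Theorem 1.4]{bf}}]\label{theorem:bochi}
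There is a constant $K_1$, depending only on $\delta$, such that for every finite set $S\subset G$,
\[ L(S)\le\max\{\tau(g),\ \tfrac12\tau(gh)\mid g,h\in S\}+K_1 . \]
\end{theorem}

Note that the maximum here is at most $L(S)$, by the triangle inequality.

\begin{theorem}[Fujiwara \cite{fujiwara}]\label{theorem:axes}
There is a constant $K_2$, depending only on $\Sigma$, such that the following hold for independent pseudo-Anosov elements $f,f'$ with quasi-axes $\alpha,\alpha'$.
\begin{enumerate}
\item The nearest point projection of $\alpha'$ to $\alpha$ has diameter at most $K_2\max\{\tau(f),\tau(f')\}$.
\item For $n\ge K_2$, the elements $f^n$ and $(f')^n$ generate a free group of rank two, in which every non-trivial element is pseudo-Anosov.
\end{enumerate}
\end{theorem}

Part 2 is the main theorem of \cite{fujiwara}. Part 1 is the bound on the overlap of quasi-axes in Section 2.3 of that paper, restated using \eqref{eq:double} and $\tau\ge\tau_0$. Both rest on acylindricity, which is due to Bowditch \cite{bowditch} and is elementary for the Farey graph.

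A \emph{domain} is $\Sigma$ itself, an essential connected subsurface of complexity at least one, or an annulus about a curve. For a proper domain $Z$, let $\partial Z$ be the multicurve formed by its essential boundary curves. A curve \emph{cuts} $Z$ if its subsurface projection to $Z$ is non-empty, and \emph{misses} $Z$ otherwise. If $x$ misses $Z$ then $i(x,\partial Z)=0$. For curves which cut $Z$, we write $d_Z(x,y)$ for the diameter of the union of their projections, so $d_\Sigma=d$.

\begin{theorem}[Masur--Minsky \cite{mm2}, Behrstock \cite{behrstock}]\label{theorem:projections}
There is a constant $M$, depending only on $\Sigma$, such that the following hold for proper domains $Z$ and $Z'$.
\begin{enumerate}
\item If every vertex of a geodesic from $x$ to $y$ cuts $Z$, then $d_Z(x,y)\le M$.
\item If $i(\partial Z,\partial Z')>0$ and $y$ cuts both domains, then $d_Z(y,\partial Z')\le M$ or $d_{Z'}(y,\partial Z)\le M$.
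\end{enumerate}
\end{theorem}

An \emph{$E$-product} is a product of finitely many independent random elements of $G$ whose laws satisfy $\sum\beta(\nu_i)\ge E$. A right coset of an elementary subgroup is a left coset of a conjugate subgroup, so the inverse of an $E$-product is an $E$-product. As $\beta\le1$, a $(2E+1)$-product is a product of two independent $E$-products, and a $j(E+1)$-product is a product of $j$ of them.

We will often adjust constants as follows. If a probability is at most $Ce^{-aE}$, with $C\ge2$, then it is at most $2e^{-cE}$ for $c=a/\log_2C$.

The first moment of $\mu$ always refers to the metric $d$. If it is finite, then $\ell(\mu)=\lim\frac1n\E d(x,w_nx)$ by Kingman's theorem. If it is infinite and $\mu$ is non-elementary, then $\ell(\mu)=\infty$ by \cite[Theorem 1.2]{gouezel}. That theorem concerns the semi-group generated by the support, which makes no difference here by \cite[Section 4]{maher}.

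\section{Elementary subgroups}\label{section:elementary}

In this section we show that products rarely lie in a given coset of an elementary subgroup. We first record the form of ping-pong we will need later. Its construction from Theorem \ref{theorem:bochi} and a bound on overlaps of axes is close to the construction of Schottky sets in \cite{ft}. Fix $k_0=5000$.

\begin{proposition}\label{prop:pingpong}
There is a constant $N$, depending only on $\Sigma$, such that if $T$ generates a non-elementary subgroup, then there are a curve $o$, elements $h_1,\dots,h_{k_0}$ of $T$-length at most $N$, and sets $U_i^\pm\subset\C$, with the following properties. The sets $U_i^+$ are pairwise disjoint, the sets $U_i^-$ are pairwise disjoint, and
\begin{equation}\label{eq:pingpong}
d(x,h_iy)\ge d(x,o)+d(o,y)\quad\text{for all }x\notin U_i^+,\ y\notin U_i^- .
\end{equation}
\end{proposition}

We call $o$ a \emph{centre} for $T$.

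\begin{proof}
Implied constants in this proof depend only on $\Sigma$. Take a pseudo-Anosov $h$ of bounded $T$-length, and $t\in T\setminus E(h)$. Then $S=\{h,t\}$ generates a non-elementary group $\Gamma$. Let $f\in S\cup S^2$ have the largest translation length $\tau$, and let $\alpha$ be a quasi-axis for $f$. As $\tau\ge\tau_0$, any bounded quantity is $O(\tau)$. By Theorem \ref{theorem:bochi}, some curve $o'$ is moved distance $O(\tau)$ by $h$ and $t$. Let $o$ be a nearest curve to $o'$ on $\alpha$. For a bounded $j$, the number $j\tau_0$ is large compared with $\delta$, and then \eqref{eq:double} gives $d(o',f^jo')\ge2d(o',o)-O(\delta)$. So $d(o',o)=O(\tau)$, and elements of bounded $S$-length move $o$ distance $O(\tau)$.

The subgroup $\Gamma\cap E(f)$ has infinite index in $\Gamma$, so there are elements $g_1,\dots,g_{k_0}$ of $S$-length at most $k_0$ in distinct left cosets of $E(f)$. The conjugates $f_i=g_ifg_i^{-1}$ are pairwise independent, with quasi-axes $g_i\alpha$. For all $n\in\Z$, the point $f_i^no$ lies within $O(\tau)$ of $g_i\alpha$. Hence a geodesic $[o,f_i^no]$ lies within $2\delta$ of $g_i\alpha$, apart from initial and final segments of length $O(\tau)$. For $i\ne j$, the geodesics $[o,f_i^no]$ and $[o,f_j^no]$ stay $\delta$-close for time $(f_i^no\cdot f_j^no)_o$. Part 1 of Theorem \ref{theorem:axes} therefore gives a bounded $A$ such that
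\[ (f_i^no\cdot f_j^no)_o\le A\tau\quad\text{for all }i\ne j\text{ and }n\in\Z . \]
Put $r=A\tau+\delta$, choose a bounded $n$ with $n\tau\ge4r+2\delta$, and set
\[ h_i=f_i^n,\qquad U_i^\pm=\{x\mid(x\cdot h_i^{\pm1}o)_o>r\}. \]
The disjointness statements follow from \eqref{eq:hyp}.

Let $x\notin U_i^+$ and $y\notin U_i^-$, and write $l=d(o,h_io)\ge4r+2\delta$. Then
\[ d(o,h_iy)=d(h_i^{-1}o,y)\ge l+d(o,y)-2r , \]
so $(h_iy\cdot h_io)_o\ge l-r>r+\delta$. As $(x\cdot h_io)_o\le r$, \eqref{eq:hyp} implies $(x\cdot h_iy)_o\le r+\delta$. Thus $d(x,h_iy)\ge d(x,o)+d(o,y)+l-4r-2\delta$, which gives \eqref{eq:pingpong}.
\end{proof}

It follows that points which are almost fixed by $T$ lie near a centre.

\begin{lemma}\label{lemma:centre}
Let $T$ generate a non-elementary subgroup, with centre $o$. If $d(z,tz)\le r$ for all $t\in T$, then $d(o,z)\le Nr/2$.
\end{lemma}

\begin{proof}
For some $i$ the point $z$ lies in neither $U_i^+$ nor $U_i^-$, and then $2d(o,z)\le d(z,h_iz)\le Nr$.
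\end{proof}

We now prove the spectral gap, which is the analogue for $G$ of \cite[Theorem 1.1]{bb}. Functions are real valued.

\begin{proposition}\label{prop:gap}
There is a constant $0<\kappa\le1$, depending only on $\Sigma$, such that for every elementary subgroup $H$ and every non-zero $\phi\in\ell^2(G/H)$, the set $T=\{t\mid\|t\phi-\phi\|<\kappa\|\phi\|\}$ generates an elementary subgroup.
\end{proposition}

\begin{proof}
Suppose not. Take a pseudo-Anosov $h$ of bounded $T$-length, and $t\in T\setminus E(h)$. By Theorem \ref{theorem:axes}, bounded powers $a$ and $b$ of $h$ and $tht^{-1}$ freely generate a group $F$ whose non-trivial elements are pseudo-Anosov. The $T$-lengths of $a$ and $b$ are at most a constant $N'$ depending only on $\Sigma$. The stabilizers for the action of $F$ on $G/H$ are elementary, so they are cyclic, and in particular amenable. Hence the norm of $\frac14(a+a^{-1}+b+b^{-1})$ on $\ell^2(G/H)$ is at most its norm on $\ell^2(F)$, which is $\sqrt3/2$ by Kesten \cite{kesten}. This gives
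\[ \|a\phi-\phi\|^2+\|b\phi-\phi\|^2\ge(4-2\sqrt3)\|\phi\|^2>\tfrac12\|\phi\|^2 , \]
which is a contradiction for $\kappa=1/(2N')$.
\end{proof}

The first part of the next lemma follows \cite[Corollary 1.2]{bb}. The second part will let us pass from cosets to subgroups when the steps are identically distributed.

\begin{lemma}\label{lemma:cosets}
Let $H$ be an elementary subgroup, and let $g\in G$.
\begin{enumerate}
\item If $w$ is an $E$-product, then $\P(w\in gH)\le e^{-\kappa^2E/4}$.
\item If $\mu$ is non-elementary, then $\mu_n(gH)^2\le6/(\kappa^2\e(\mu)n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_0\in\ell^2(G/H)$ be the unit mass at the coset $H$. Let $v,v'$ be independent with law $\nu$. For any $\phi$, the element $v^{-1}v'$ lies outside the elementary subgroup given by Proposition \ref{prop:gap} with probability at least $\beta(\nu)$. So
\[ \|\E v\phi\|^2=\|\phi\|^2-\tfrac12\E\|v^{-1}v'\phi-\phi\|^2\le\big(1-\tfrac12\kappa^2\beta(\nu)\big)\|\phi\|^2 . \]
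Applying this to each factor of $w$ proves part 1, as $\P(w\in gH)$ is a coordinate of $\E w\phi_0$.

For part 2, let $v$ have law $\mu$, and put $\phi_j=\E w_j\phi_0$. Then $\phi_{j+1}=\E v\phi_j$, so $\E\|v\phi_j-\phi_{j+1}\|^2=\|\phi_j\|^2-\|\phi_{j+1}\|^2$. Define pointwise
\[ \psi=(\phi_0^2+\dots+\phi_{n-1}^2)^{1/2},\qquad\psi'=(\phi_1^2+\dots+\phi_n^2)^{1/2}. \]
The triangle inequality in $\mathbb{R}^n$ gives
\[ \E\|v\psi-\psi'\|^2\le\sum_{j<n}\E\|v\phi_j-\phi_{j+1}\|^2\le1,
\qquad\|\psi-\psi'\|^2\le\|\phi_0-\phi_n\|^2\le2 . \]
So $\E\|v\psi-\psi\|^2\le6$. By Proposition \ref{prop:gap} the left hand side is at least $\kappa^2\e(\mu)\|\psi\|^2$, and $\|\psi\|^2\ge n\|\phi_n\|^2\ge n\,\mu_n(gH)^2$.
\end{proof}

\section{Balls of fixed radius}\label{section:balls}

Let $Q_R(E)$ be the supremum of $\P(d(x,wy)\le R)$ over all $E$-products $w$ and all curves $x,y$. This is non-increasing in $E$. The aim of this section is the following result.

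\begin{proposition}\label{prop:balls}
For every $R$, we have $Q_R(E)\to0$ as $E\to\infty$.
\end{proposition}

We start with the probability that two curves do not cross. Let $I(E)$ be the supremum of $\P(i(x,wy)=0)$ over all $E$-products $w$ and all curves $x,y$.

\begin{lemma}\label{lemma:disjoint}
We have $I(E)\to0$ as $E\to\infty$.
\end{lemma}

\begin{proof}
For a non-empty set $B$ of curves, let $B^\perp$ be the set of curves having zero intersection number with every curve of $B$. The sets $B^\perp$ form a $G$-invariant family $\mathcal F$, which is closed under intersection and contains the empty set. The set $B^\perp$ depends only on the subsurface filled by $B$, and chains of such subsurfaces have bounded length (see \cite[Section 2.3]{mangahas}), so chains in $\mathcal F$ have bounded length. Define the rank of $F\in\mathcal F$ to be the length of the longest strictly decreasing chain in $\mathcal F$ from $F$ to the empty set. A non-empty $F\in\mathcal F$ has diameter at most two, so its stabilizer is elementary.

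Let $p_r(E)$ be the supremum of $\P(wy\in F)$ over $E$-products $w$, curves $y$, and sets $F\in\mathcal F$ of rank at most $r$. Then $p_0=0$. Let $F$ have rank $r\ge1$, let $w=uv$ be a product of two independent $E$-products, and let $u'$ be a further independent copy of $u$. By the Cauchy--Schwarz inequality,
\[ \P(uvy\in F)^2\le\P\big(vy\in u^{-1}F\cap(u')^{-1}F\big). \]
The two translates of $F$ are equal only if $u'\in\mathrm{Stab}(F)u$. Otherwise their intersection has rank less than $r$. So by Lemma \ref{lemma:cosets},
\[ p_r(2E+1)^2\le e^{-\kappa^2E/4}+p_{r-1}(E). \]
By induction $p_r(E)\to0$ for every $r$, and we apply this to $F=\{x\}^\perp$.
\end{proof}

Next we choose a first step along a geodesic, using the tightening procedure of Masur and Minsky \cite{mm2}.

\begin{lemma}\label{lemma:step}
For distinct curves $x$ and $y$, there is a neighbour $x^+(y)$ of $x$ with $d(x^+(y),y)=d(x,y)-1$, which has the following property. If a domain $Z$ is missed by $x$ and cut by $x^+(y)$, then $y$ cuts $Z$, and $d_Z(x^+(y),y)\le M$.
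\end{lemma}

\begin{proof}
By Theorem \ref{theorem:projections}, it suffices to find a geodesic $x=\gamma_0,\gamma_1,\dots,\gamma_r=y$ such that any domain missed by $x$ and cut by $\gamma_1$ is cut by all of $\gamma_1,\dots,\gamma_r$. If $r=1$ there is nothing to prove. If $\Sigma$ is sporadic then any geodesic will do, as $x$ misses only the annulus about $x$, which every other curve cuts.

Otherwise take any geodesic, and replace $\gamma_1$ by an essential boundary curve of the subsurface filled by $x$ and $\gamma_2$. This is still a geodesic. A domain missed by both $x$ and $\gamma_2$ can be isotoped off the subsurface they fill, so it is missed by $\gamma_1$. For $j\ge3$ no domain is missed by both $x$ and $\gamma_j$, as its boundary would give a path of length two between them.
\end{proof}

Three curves form an \emph{$l$-triple} in a domain $Z$ if they all cut $Z$, and their pairwise distances $d_Z$ are greater than $l$. The first part of the next lemma is due to Watanabe \cite{watanabe}. We include a proof, as we need the second part.

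\begin{lemma}\label{lemma:triples}
For every $l$ there is a number $k$, depending only on $l$ and $\Sigma$, such that the following hold.
\begin{enumerate}
\item Any $k$ distinct curves contain an $l$-triple in some domain.
\item If $y_1,\dots,y_k$ are different from $x$, and the curves $x^+(y_j)$ are distinct, then three of the $y_j$ form an $l$-triple in a domain missed by $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on complexity, proving part 2 first. By Lemma \ref{lemma:step}, it suffices to show that any sufficiently large set of neighbours of $x$ contains an $(l+2M)$-triple in a domain missed by $x$. If $\Sigma$ is sporadic, the neighbours of $x$ form one orbit of a twist or half twist about $x$, and we use the annulus about $x$. Otherwise at least half of the given neighbours lie in one component of $\Sigma\setminus x$, and we apply part 1 to that component.

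For part 1, let $k'$ be the constant just obtained for part 2. Consider a set of curves with no $l$-triple in any domain, which lies within distance $r$ of a curve $x$. On this set, with $x$ removed, the map $y\mapsto x^+(y)$ takes fewer than $k'$ values, and each fibre lies within distance $r-1$ of a curve. By induction on $r$, the set has at most $(k'+1)^r$ elements. Finally, a set with no $l$-triple in $\Sigma$ is covered by two balls of radius $l$.
\end{proof}

Let $\sigma(y_1,y_2,y_3)$ be the union of the boundaries of all proper domains in which $y_1,y_2,y_3$ form a $2M$-triple.

\begin{lemma}\label{lemma:sigma}
The set $\sigma(y_1,y_2,y_3)$ contains at most $\xi$ curves.
\end{lemma}

\begin{proof}
Suppose two such domains $Z$ and $Z'$ have $i(\partial Z,\partial Z')>0$. Two of the three curves satisfy the same alternative in part 2 of Theorem \ref{theorem:projections}, so these two are within $2M$ of each other in $Z$ or in $Z'$. This is a contradiction, so the curves in $\sigma(y_1,y_2,y_3)$ are pairwise disjoint.
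\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
We use induction on the integer $R$. The case $R=0$ follows from Lemma \ref{lemma:disjoint}. Let $R\ge1$, and take $k$ from Lemma \ref{lemma:triples} with $l=2M$. Write a $(2E+1)$-product as $w=uv$, where $u$ and $v$ are independent $E$-products. Let $X=u^{-1}x$, and let $Y_1,\dots,Y_k$ be copies of $vy$, independent of each other and of $X$. By Jensen's inequality,
\[ \P\big(d(x,wy)\le R\big)^k\le\P\big(d(X,Y_j)\le R\text{ for all }j\big). \]
By Lemma \ref{lemma:triples}, the event on the right implies one of the following three events.
\begin{enumerate}
\item $X=Y_j$ for some $j$. This has probability at most $kI(E)$.
\item For some $i\ne j$ we have $Y_i\ne X$ and $d(X^+(Y_i),Y_j)\le R-1$. Conditioning on $X$ and $Y_i$ shows that this has probability at most $k^2Q_{R-1}(E)$.
\item $X$ has zero intersection number with a curve of $\sigma(Y_a,Y_b,Y_c)$ for some $a<b<c$. Conditioning on the $Y_j$ and using Lemma \ref{lemma:sigma} shows that this has probability at most $k^3\xi I(E)$.
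\end{enumerate}
Therefore
\[ Q_R(2E+1)^k\le(k+k^3\xi)I(E)+k^2Q_{R-1}(E), \]
and the right hand side tends to zero.
\end{proof}

\section{Exponential decay}\label{section:decay}

In this section we prove the first inequality of Theorem \ref{theorem:independent}. Fix $0<s\le1/(4\delta)$, and put
\[ \lambda=e^{2s\delta}\le2,\qquad\eta=\lambda-1\le4s\delta . \]
By a measure we mean a finite positive measure on the set of curves, and $\one_x$ is the unit mass at $x$. Define
\[ \pair{m,m'}=\sum_{x,y}e^{-sd(x,y)}m(x)m'(y),\qquad\|m\|^2=\pair{m,m}. \]
We call $\|m\|^2$ the \emph{energy} of $m$. The pairing is $G$-invariant, but we do not assume that it is positive definite on signed measures. For a curve $o$, let $m_o(x)=e^{-sd(o,x)}m(x)$, and set
\begin{align*}
a_o(m)&=\pair{m,\one_o}=\sum_xm_o(x),\\
b_o(m)&=\lambda\|m\|^2-a_o(m)^2=\sum_{x,y}\big(e^{2s((x\cdot y)_o+\delta)}-1\big)m_o(x)m_o(y).
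\end{align*}
The last sum has non-negative terms. So $b_o$ is non-negative and monotone in $m$, and for disjoint sets $U_i$ we have $\sum_ib_o(m|_{U_i})\le b_o(m)$.

We first show that the Cauchy--Schwarz inequality holds up to a small error.

\begin{lemma}\label{lemma:cs}
For all measures $m,m'$ and all curves $o$,
\[ \pair{m,m'}\le a_o(m)a_o(m')+\sqrt{b_o(m)b_o(m')}\le\lambda\|m\|\|m'\| . \]
\end{lemma}

\begin{proof}
Let $J_t(m,m')$ be the sum of $m_o(x)m'_o(y)$ over pairs with $(x\cdot y)_o>t$. We claim that
\begin{equation}\label{eq:level}
J_t(m,m')^2\le J_{t-\delta}(m,m)\,J_{t-\delta}(m',m').
\end{equation}
Write $x\sim y$ if $(x\cdot y)_o>t$, and define
\begin{align*}
A(y)&=m_o\{x\mid x\sim y\},&B(x)&=m_o\{z\mid(x\cdot z)_o>t-\delta\},\\
A'(x)&=m'_o\{y\mid x\sim y\},&B'(y)&=m'_o\{z\mid(y\cdot z)_o>t-\delta\}.
\end{align*}
If $x\sim y$, then \eqref{eq:hyp} gives $A(y)\le B(x)$ and $A'(x)\le B'(y)$. Summing over pairs $x\sim y$ of positive weight,
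\begin{align*}
J_t(m,m')&\le\sum_{x\sim y}\Big(\frac{B(x)}{A'(x)}\Big)^{1/2}\Big(\frac{B'(y)}{A(y)}\Big)^{1/2}m_o(x)m'_o(y)\\
&\le\Big(\sum_xB(x)m_o(x)\Big)^{1/2}\Big(\sum_yB'(y)m'_o(y)\Big)^{1/2},
\end{align*}
by the usual Cauchy--Schwarz inequality. This is \eqref{eq:level}. Now
\begin{align*}
\pair{m,m'}-a_o(m)a_o(m')&=\int_0^\infty2se^{2st}J_t(m,m')\,dt,\\
b_o(m)&=\int_0^\infty2se^{2st}J_{t-\delta}(m,m)\,dt .
\end{align*}
So the first inequality of the lemma follows from \eqref{eq:level} and the Cauchy--Schwarz inequality for integrals. The second is the Cauchy--Schwarz inequality in $\mathbb{R}^2$.
\end{proof}

For non-zero measures, define
\[ \theta(m,m')=\lambda+\eta-\frac{\pair{m,m'}}{\|m\|\|m'\|}. \]
This is symmetric and $G$-invariant, and $\theta\ge\eta$ by Lemma \ref{lemma:cs}. We now show that it behaves like the square of a distance.

\begin{lemma}\label{lemma:triangle}
We have $\theta(m,m'')\le2\theta(m,m')+2\theta(m',m'')$.
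\end{lemma}

\begin{proof}
Scale the three measures to have energy one, and write $\pair{m,m'}=\lambda-t_1$, $\pair{m',m''}=\lambda-t_2$ and $\pair{m,m''}=\lambda-t_3$, with $t_j\ge0$. Apply Lemma \ref{lemma:cs} to $m'$ and $m+m''$, and use $\sqrt z\le1+z/4$. This gives
\[ 2\lambda-t_1-t_2\le\lambda\sqrt{2+2\lambda-2t_3}\le\tfrac12\lambda(3+\lambda-t_3). \]
Hence $t_3\le2t_1+2t_2+\eta$, which implies the lemma.
\end{proof}

The next proposition says that an almost invariant measure is close to a point mass. The proof is a variant of the averaging argument of Powers \cite{powers}, in which the terms $a_o$ and $b_o$ are estimated separately.

\begin{proposition}\label{prop:rigid}
If $T$ generates a non-elementary subgroup, with centre $o$, then for every non-zero measure $m$,
\[ \theta(m,\one_o)\le7\cdot4^N\sup_{t\in T}\theta(m,tm). \]
\end{proposition}

\begin{proof}
Scale so that $\|m\|=1$, and write $a=a_o(m)$ and $b=b_o(m)$. Let $\zeta=5/k_0=10^{-3}$. By the disjointness in Proposition \ref{prop:pingpong}, there is an index $i$ for which the restrictions $m^\pm=m|_{U_i^\pm}$ satisfy
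\[ a^\pm:=a_o(m^\pm)\le\zeta a,\qquad b_o(m^\pm)\le\zeta b , \]
as each of these four inequalities fails for fewer than $k_0/5$ indices. Put
\[ h=h_i,\qquad\phi=\theta(m,\one_o),\qquad\psi=\theta(m,hm),\qquad B=\phi+\psi . \]
Lemma \ref{lemma:triangle} and induction on word length give $\psi\le4^N\sup_T\theta(m,tm)$, so it suffices to show that $\phi\le7\psi$.

Any measure $m'$ of energy one has $a_o(m')\le\lambda\le2$, and
\[ b_o(m')\le\lambda^2-a_o(m')^2\le4\theta(m',\one_o). \]
By Lemma \ref{lemma:triangle}, $\theta(h^{\pm1}m,\one_o)\le2B$ and $\theta(\one_o,\one_{ho})\le6B$. Therefore
\[ b\le4B,\qquad b_o(h^{\pm1}m)\le8B,\qquad e^{-sd(o,ho)}\ge1-6B . \]
The last of these implies $a_o(h^{-1}m^+)\ge(1-6B)a^+$.

We split $\pair{m,hm}$ into three terms. We estimate the first using \eqref{eq:pingpong}, and the other two using Lemma \ref{lemma:cs}:
\begin{align*}
\pair{m-m^+,h(m-m^-)}&\le(a-a^+)(a-a^-),\\
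\pair{m^+,hm}&\le\lambda a^++6\sqrt\zeta\,B,\\
\pair{h^{-1}(m-m^+),m^-}&\le\big(\lambda-(1-6B)a^+\big)a^-+6\sqrt\zeta\,B .
\end{align*}
Add these, and use $\lambda-a\le B$ and $a^\pm\le2\zeta$. This gives
\begin{align*}
\pair{m,hm}&\le a^2+(\lambda-a)(a^++a^-)+6Ba^+a^-+12\sqrt\zeta\,B\\
&\le a^2+\big(4\zeta+24\zeta^2+12\sqrt\zeta\big)B\le a^2+\tfrac12B .
\end{align*}
The left hand side is $\lambda+\eta-\psi$, and $a^2\le\lambda a\le a+2\eta$. So
\[ \phi=\lambda+\eta-a\le\psi+2\eta+\tfrac12(\phi+\psi). \]
Thus $\phi\le3\psi+4\eta\le7\psi$.
\end{proof}

We now estimate the effect of one random step on the energy. Let $v,v'$ be independent with law $\nu$, write $\nu*m=\E\,vm$, and set
\[ \Phi_s(\nu)=\inf_o\E\big(1-e^{-sd(vo,v'o)}\big). \]

\begin{proposition}\label{prop:contract}
There is a constant $0<c_1<1$, depending only on $\Sigma$, such that for all $\nu$ with $\beta(\nu)>0$ and all non-zero measures $m$,
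\[ \|\nu*m\|^2\le\big(1+8\delta s-c_1\beta(\nu)\Phi_s(\nu)\big)\|m\|^2 . \]
\end{proposition}

\begin{proof}
Write $\beta=\beta(\nu)$ and $\Theta=\E\,\theta(vm,v'm)>0$. Then
\[ \|\nu*m\|^2=\E\pair{vm,v'm}=(1+2\eta-\Theta)\|m\|^2 . \]
By Markov's inequality, $v^{-1}v'$ lies in $T=\{t\mid\theta(m,tm)\le2\Theta/\beta\}$ with probability at least $1-\beta/2$. It lies in any given elementary subgroup with probability at most $1-\beta$, so $T$ generates a non-elementary subgroup. Proposition \ref{prop:rigid} then gives a curve $o$ with $\theta(m,\one_o)\le14\cdot4^N\Theta/\beta$. By Lemma \ref{lemma:triangle},
\[ 1-e^{-sd(vo,v'o)}\le\theta(v\one_o,v'\one_o)\le6\theta(m,\one_o)+4\theta(vm,v'm). \]
Taking expectations gives $\Phi_s(\nu)\le88\cdot4^N\Theta/\beta$. As $2\eta\le8\delta s$, we may take $c_1=1/(88\cdot4^N)$.
\end{proof}

Proposition \ref{prop:balls} allows us to overcome the error term $8\delta s$.

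\begin{proof}[Proof of the first inequality in Theorem \ref{theorem:independent}]
Put $R=\lceil128\delta/c_1\rceil$ and $s=1/R$. By Lemma \ref{lemma:cosets} and Proposition \ref{prop:balls}, there is a constant $E_0$, depending only on $\Sigma$, such that $Q_R(E_0)\le\frac12$, and the law $\nu$ of any $E_0$-product has $\beta(\nu)\ge\frac12$. For such a law, conditioning on $v'$ gives $\Phi_s(\nu)\ge\frac12(1-e^{-1})\ge\frac14$. So by Proposition \ref{prop:contract},
\[ \|\nu*m\|^2\le(1-c_1/16)\|m\|^2 . \]
Let $j=\lfloor E/(E_0+1)\rfloor$. If $j\ge1$, then $w$ is a product of $j$ independent $E_0$-products, so the law $m$ of $wy$ has $\|m\|^2\le(1-c_1/16)^j$. This bound is trivial if $j=0$. By Lemma \ref{lemma:cs},
\[ \E e^{-sd(x,wy)}=\pair{\one_x,m}\le2(1-c_1/16)^{j/2}. \]
The right hand side is at most $Ce^{-aE}$, for positive constants $C$ and $a$ depending only on $\Sigma$. By Markov's inequality, $d(x,wy)\le aE/(2s)$ has probability at most $Ce^{-aE/2}$, and the result follows on adjusting constants.
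\end{proof}

\section{Translation length}\label{section:translation}

In this section we prove the second inequality of Theorem \ref{theorem:independent}. Call a subset of $G$ \emph{$r$-thin} if it is a coset of an elementary subgroup, or has the form $\{g\mid d(x,gy)\le r\}$ for curves $x$ and $y$. Left and right translates of $r$-thin sets are $r$-thin. By Lemma \ref{lemma:cosets} and the previous section, there is a constant $c_2>0$, depending only on $\Sigma$, such that
\begin{equation}\label{eq:thin}
\P(w\in W)\le2e^{-c_2E}\quad\text{for every $E$-product $w$ and $c_2E$-thin set $W$.}
\end{equation}

We first show that if $f$ has large translation length, while $g$ and $fg$ both almost fix a point, then $g$ reflects a long segment of the quasi-axis of $f$.

\begin{lemma}\label{lemma:flip}
There is an absolute constant $C\ge1$ with the following property. Let $r\ge\delta$, and let $f$ have translation length $\tau\ge Cr$ and quasi-axis $\alpha$. Suppose that $d(p,gp)\le r$ and $d(q,fgq)\le r$, and let $\alpha(t)$ be a nearest point to $p$ on $\alpha$. Then
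\[ d\big(g\alpha(t),\alpha(t)\big)\le Cr,\qquad
d\big(g\alpha(t+\tfrac\tau2),\alpha(t-\tfrac\tau2)\big)\le Cr . \]
\end{lemma}

\begin{proof}
Implied constants in this proof are absolute. Let $q'=f^{-1}q$. Then $d(q',gq)\le r$, so $|d(p,q)-d(p,q')|\le2r$. Write $a=d(p,\alpha)$ and $b=d(q,\alpha)$, and let $\alpha(u)$ and $\alpha(u')$ be nearest points to $q$ and $q'$. Then $u'=u-\tau+O(\delta)$ and $d(q',\alpha)=b+O(\delta)$. The triangle inequality gives
\[ d(p,q)\le a+|u-t|+b,\qquad d(p,q')\le a+|u'-t|+b+O(\delta). \]
By \eqref{eq:double}, the inequality containing the larger of $|u-t|$ and $|u'-t|$ is an equality up to $O(\delta)$. So these two numbers differ by $O(r)$. If $C$ is large, this forces $u=t+\tau/2+O(r)$ and $u'=t-\tau/2+O(r)$, and then $d(p,q')=a+\tau/2+b+O(r)$.

The element $g$ takes $p$ and $q$ to within $r$ of $p$ and $q'$. So, using \eqref{eq:double} again, both $g\alpha(t)$ and $\alpha(t)$ lie at distance $a+O(r)$ from $p$, and at distance $\tau/2+b+O(r)$ from $q'$. By hyperbolicity they lie within $O(r)$ of the same point of $[p,q']$. Likewise both $g\alpha(t+\tau/2)$ and $\alpha(t-\tau/2)$ lie at distance $a+\tau/2+O(r)$ from $p$, and at distance $b+O(r)$ from $q'$, so they are within $O(r)$ of each other.
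\end{proof}

A second, independent element restricts the position of the reflection.

\begin{lemma}\label{lemma:cover}
There is a constant $K_3\ge1$, depending only on $\Sigma$, with the following property. Let $R\ge1$, and let $f,f'$ be independent pseudo-Anosov elements with translation lengths at least $K_3R$. Then the set
\[ W=\{g\mid\tau(g),\ \tau(fg),\ \tau(f'g)\le R\} \]
is covered by at most $K_3$ cosets of elementary subgroups.
\end{lemma}

\begin{proof}
Assume that $\tau=\tau(f)\ge\tau(f')$, and let $\alpha,\alpha'$ be quasi-axes. Put $r=R+K_1+\delta$ and $\rho=\tau/(20N)$. We take $K_3$ large enough that $C^2r\le\rho$ and $Cr\le\tau(f')$.

Let $g\in W$. By Theorem \ref{theorem:bochi}, each of $g$, $fg$ and $f'g$ moves some point at most $r$. Lemma \ref{lemma:flip} applied to $f'$ gives a point $p\in\alpha'$ with $d(p,gp)\le Cr$. Now apply the lemma to $f$, with this point $p$ and with $Cr$ in place of $r$. We obtain a parameter $t=t(g)$, with $\alpha(t)$ in the projection of $\alpha'$, such that
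\[ d\big(g\alpha(t),\alpha(t)\big)\le\rho,\qquad
d\big(g\alpha(t+\tfrac\tau2),\alpha(t-\tfrac\tau2)\big)\le\rho . \]
By Theorem \ref{theorem:axes}, the parameters $t(g)$ all lie in an interval of length $K_2\tau$. Cover this by a bounded number of intervals of length $\rho$. If $t(g)$ and $t(g')$ lie in the same interval, with midpoint $t_0$, then $g^{-1}g'$ moves each of $\alpha(t_0)$ and $\alpha(t_0+\tau/2)$ at most $4\rho$. These two points are at distance $\tau/2>4N\rho$. So by Lemma \ref{lemma:centre}, the elements $g^{-1}g'$ arising from one interval generate an elementary subgroup.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem \ref{theorem:independent}]
Let $m$ be an integer greater than the order of every finite subgroup of $G$, and put $k=2m+4$. Let $R\ge1$, and consider elements $u_1,\dots,u_k,v$ of $G$. To each of these $k+1$ variables we will assign a list of at most $K_4$ sets, each $K_4R$-thin, where $K_4$ depends only on $\Sigma$. The list for a variable will depend only on $R$ and the other variables. We claim that this can be done so that
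\begin{equation}\label{eq:list}
\tau(u_iv)\le R\text{ for all }i\ \Longrightarrow\ \text{some variable lies in a set on its list.}
\end{equation}
The lists consist of the sets described in the two cases below, for all choices of indices. Say that $i$ and $j$ are \emph{far} if $\tau(u_ju_i^{-1})\ge K_3R$. This is a symmetric relation.

First suppose that some $i$ is far from two indices $j$ and $l$. Put $f=u_ju_i^{-1}$ and $f'=u_lu_i^{-1}$. If these are not independent, then $u_l\in E(f)u_i$. If they are independent, then $u_iv$ lies in the set $W$ of Lemma \ref{lemma:cover}, so $v$ lies in one of $K_3$ cosets determined by $u_i,u_j,u_l$.

Otherwise each index is far from at most one other, so there are $m+2$ indices no two of which are far. Relabel these $0,\dots,m+1$, and put $t_j=u_ju_0^{-1}$. All of the elements $t_i$ and $t_it_j^{-1}$ have translation length less than $K_3R$. Theorem \ref{theorem:bochi} gives
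\[ \tfrac12\tau(t_it_j)\le L(\{t_i,t_j\})=L(\{t_i,t_j^{-1}\})\le K_3R+K_1 . \]
Applying that theorem once more gives a curve $z$ which every $t_j$ moves at most $r=K_3R+2K_1$.

If two of $u_0,\dots,u_{m-1}$ are equal, then one lies in a coset of the trivial group determined by the other. If not, then $t_0,\dots,t_{m-1}$ generate an infinite group, and we choose an element $f$ of infinite order in it, as a function of $u_0,\dots,u_{m-1}$. Let $H$ be the group generated by $t_0,\dots,t_m$. There are three possibilities.
\begin{enumerate}
\item $H$ is elementary and $f$ is pseudo-Anosov. Then $u_m\in E(f)u_0$.
\item $H$ is elementary and $f$ is not pseudo-Anosov. Then $H$ has no pseudo-Anosov element, so it preserves a multicurve. Choose a canonical reduction curve $\gamma$ for $f$. Both $\gamma$ and $t_m\gamma$ have zero intersection number with the multicurve, so $d(\gamma,u_mu_0^{-1}\gamma)\le2$.
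\item $H$ is non-elementary. Choose a centre $o$ for $\{t_0,\dots,t_m\}$, as a function of $u_0,\dots,u_m$. Lemma \ref{lemma:centre} gives $d(o,z)\le Nr/2$, so $d(o,u_{m+1}u_0^{-1}o)\le(N+1)r$.
\end{enumerate}
In each case $u_m$ or $u_{m+1}$ lies in a thin set determined by the variables preceding it. This proves \eqref{eq:list}.

Now write $w=uv$, where $u$ and $v$ are independent $E'$-products with $E'=(E-1)/2$, and put $R=c_2E'/K_4$. We may assume that $E$ is large enough that $R\ge1$, as the theorem is trivial for bounded $E$ once $c$ is small. Let $u_1,\dots,u_k$ be copies of $u$, independent of each other and of $v$. By Jensen's inequality, \eqref{eq:list} and \eqref{eq:thin},
\[ \P\big(\tau(w)\le R\big)^k\le\P\big(\tau(u_iv)\le R\text{ for all }i\big)\le2(k+1)K_4\,e^{-c_2E'} . \]
As $k$ is bounded, taking $k$-th roots and adjusting constants completes the proof.
\end{proof}

\section{Linear progress}\label{section:linear}

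We now return to identically distributed steps. We will estimate the drift by letting $s$ tend to zero in Proposition \ref{prop:contract}, for which we need the following lemma. Put $\chi_s(t)=(1-e^{-st})/s$, and
\[ D_s(\mu)=\inf_x\sum_g\mu(g)\,\chi_s\big(d(x,gx)\big). \]

\begin{lemma}\label{lemma:limit}
If $\mu$ is non-elementary with finite first moment, then $D_s(\mu)\to D(\mu)$ as $s\to0$.
\end{lemma}

\begin{proof}
We have $\frac12\min\{t,1/s\}\le\chi_s(t)\le t$, so $D_s\le D$. Choose curves $x_s$ attaining $D_s$ to within $s$, and a finite subset $T$ of the support which generates a non-elementary subgroup. For $g\in T$ and $s\le1$ we have $\chi_s(d(x_s,gx_s))\le(D+1)/\mu(g)$. So the distances $d(x_s,gx_s)$ have an upper bound independent of $s$, for small $s$. By Lemma \ref{lemma:centre}, the curves $x_s$ then lie within a fixed distance $r$ of a fixed curve $o$. The function $t-\chi_s(t)$ is increasing, so with $t_g=d(o,go)+2r$,
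\[ D\le D_s+s+\sum_g\mu(g)\big(t_g-\chi_s(t_g)\big). \]
The sum tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $n_0=\lceil24/(\kappa^2\e)\rceil$. By Lemma \ref{lemma:cosets}, $\beta(\mu_{n_0})\ge\frac12$, so $w_n$ is an $E$-product with
\[ E=\tfrac12\lfloor n/n_0\rfloor\ge\kappa^2\e n/50-\tfrac12 . \]
The two inequalities in part 1 now follow from Theorem \ref{theorem:independent}, on adjusting constants, and the Borel--Cantelli lemma gives $\ell(\mu)\ge c\e$.

We turn to part 2. If $\mu$ has infinite first moment, then so does $\mu_n$, and all three terms are infinite. So assume that the first moment is finite. The upper bound follows from subadditivity of $\E d(x,w_nx)$ for each $x$.

For the lower bound, let $j=\lceil24/\kappa^2\rceil$. As $n\e\ge1$, Lemma \ref{lemma:cosets} shows that every elementary subgroup $H$ has
\[ \mu_n(H)^j\le\mu_{nj}(H)\le\tfrac12 . \]
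So $\e(\mu_n)\ge\e_1:=1-2^{-1/j}$, which depends only on $\Sigma$. Let $\nu$ be the average of $\mu_n$ and the unit mass at the identity. A coset which is not a subgroup has $\nu$-measure at most $\frac12$, so $\beta(\nu)\ge\e_1/2$. Furthermore,
\[ \ell(\nu)=\tfrac12n\,\ell(\mu),\qquad\Phi_s(\nu)\ge\tfrac12sD_s(\mu_n). \]
Let $z_i$ be the random walk generated by $\nu$. By Jensen's inequality, Lemma \ref{lemma:cs} and Proposition \ref{prop:contract},
\[ e^{-s\E d(x,z_ix)}\le\E e^{-sd(x,z_ix)}\le2\exp\Big(\tfrac12is\big(8\delta-\tfrac14c_1\e_1D_s(\mu_n)\big)\Big). \]
Take logarithms, and let $i\to\infty$ and then $s\to0$. By Lemma \ref{lemma:limit},
\[ n\,\ell(\mu)+8\delta\ge\tfrac14c_1\e_1D(\mu_n). \]
By part 1, $n\,\ell(\mu)\ge cn\e\ge c$, so the left hand side is at most $(1+8\delta/c)\,n\,\ell(\mu)$. This gives part 2, with a smaller constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
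Let $\mu'$ be the average of $\mu$ and the unit mass at the identity, so that $\e(\mu')=\e(\mu)/2$ and $\ell(\mu')=\ell(\mu)/2$. If $g$ has law $\mu$, and $b$ is independent of $g$ with law $\mu'_{n-1}$, then for every curve $x$,
\[ \sum_h\mu'_n(h)\,d(x,hx)=\tfrac12\E\big(d(x,bx)+d(x,gbx)\big)\ge\tfrac12\E d(bx,gbx)\ge\tfrac12D(\mu). \]
Theorem \ref{theorem:main} applied to $\mu'$, with $n=\lceil2/\e(\mu)\rceil$, gives the lower bound in part 1. The upper bound is subadditivity.

For part 2, note that $\e(\mu)\ge p$, and put $n=\lceil2/p\rceil$. By Theorem \ref{theorem:bochi} there are $u,u'\in U$ such that $V=\{1,u,u'\}$ has $L(V)\ge L(U)-K_1$. Each element of $V$ has $\mu'$-measure at least $p/2$. So we may generate each step of the $\mu'$-walk by first tossing a coin with success probability $p/2$, and choosing the step uniformly from $V$ on success. With probability at least $\frac12$ there is a success in the first $n$ steps. Condition on the coins, and on all steps other than the first successful one. The position at time $n$ is then $atb$, with $a$ and $b$ fixed and $t$ uniform in $V$. For any curve $x$, the points $atbx$ form a set of diameter at least $L(V)$, so one of them is at least $L(V)/2$ from $x$. Hence $D(\mu'_n)\ge L(V)/12$. Theorem \ref{theorem:main} now bounds $\ell(\mu)$ below by a constant multiple of each of $p(L(U)-K_1)$ and $p$, and these two bounds give part 2.
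\end{proof}

\subsection{Examples}\label{section:examples}

We finish by showing that the estimates have the right order. Fix a pseudo-Anosov $f$, a curve $x$, and the Dehn twist $g$ about $x$. Then $f$ and $g$ generate a non-elementary subgroup. Implied constants below may depend on these choices.

\emph{The rate and the exponent.} Let $\nu$ be uniform on $\{f,g\}$. Let $\mu$ take a step of $\nu$ with probability $t$, and stay still otherwise. Then $\e(\mu)=t/2$, $\ell(\mu)=t\,\ell(\nu)$ and $\P(w_n=1)\ge(1-t)^n$. So neither occurrence of $\e n$ in the inequalities of Theorem \ref{theorem:main} can be improved by more than a constant factor.

\emph{The time $1/\e$.} For $t\le\frac12$, let $\mu$ give mass $t$ to $g$, and mass $(1-t)/2$ to each of $f^{\pm1}$. Then $\e(\mu)=t$. Between occurrences of $g$ the walk is a simple random walk on the powers of $f$. With $n=\lceil1/t\rceil$ there are at most two such occurrences on average, so $D(\mu_n)=O(\sqrt n)$, and hence $\ell(\mu)=O(\sqrt t)$. For $n\le1/t$, there is no occurrence of $g$ with probability at least $\frac14$, so $D(\mu_n)$ is at least a constant multiple of $\sqrt n$. Thus $D(\mu_n)/(n\,\ell(\mu))$ tends to infinity when $nt$ tends to zero.

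\emph{The factor $1/|U|$.} Let $U=\{f^{\pm j},g^{\pm1},\dots,g^{\pm k}\}$. Then $L(U)\ge j\tau(f)$, and the uniform distribution has drift at most $2j\,d(x,fx)/|U|$, which is $O(L(U)/|U|)$.

\emph{Cosets.} Let the odd steps be uniform on $\{f,gf\}$, and the even steps uniform on $\{f^{-1},f^{-1}g\}$. Each of these laws has $\e=\frac12$, but the product of the first $2n$ steps fixes $x$. So $\beta$ cannot be replaced by $\e$ in Theorem \ref{theorem:independent}.

\emph{The surface.} Let $\Sigma$ be a sphere with $p\ge5$ punctures, equally spaced on the equator and numbered modulo $p$. Let $x_j$ be the curve surrounding the equatorial arc from $j$ to $j+1$. Let $\mu$ be uniform on the rotation $j\mapsto j+1$ and the half twist about $x_0$. These two elements generate $G$, so $\e(\mu)=\frac12$. The half twist fixes $x_2,\dots,x_{p-2}$, so $w_{p-4}x_2$ is always one of these curves, and all of them are disjoint from $x_0$. Therefore $\ell(\mu)\le2/(p-4)$, and the constant in Theorem \ref{theorem:main} must depend on the surface.

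\end{document}
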